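\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\prf}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the rate of quantum instability in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hamilton-Schr\"odinger dynamics of an atom in a quantized
standing wave is exponentially unstable, and we find the rate. The Fock basis
is not truncated, and the initial quantum state is prescribed; it may be an
excited atom in a coherent field. The recoil frequency $\kappa$ is small and
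the detuning is of order $\kappa^{1/4}$. For most initial momenta, over any
fixed number of node crossings, each crossing multiplies the loss of fidelity
caused by a small detuning error by a factor of order $1/\kappa$. This law
holds for all times on a set of momenta whose Hausdorff dimension tends to
one. There the maximal Lyapunov exponent is
$\lambda=\frac12\nu[\ln(1/\kappa)+O(1)]$, where $\nu$ is the node-crossing
rate, and the fidelity susceptibility grows at exactly the rate $2\lambda$. We
also derive the random walk of the atom from the deterministic equations,
without assuming random phases.
\end{abstract}
\maketitle

How quickly a quantum evolution responds to a small error in its Hamiltonian
is a basic question for quantum chaos and quantum control. A classical
trajectory is unstable when its maximal Lyapunov exponent $\lambda$ is
positive. The quantum indicator proposed by Peres \cite{Peres} is the fidelity
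\begin{equation}
f(\tau)=|\aver{\Psi_1(\tau)|\Psi_2(\tau)}|^2,
\end{equation}
in which one initial state is propagated with two nearby Hamiltonians. Its
relation to $\lambda$ has been explored mainly for quantizations of chaotic
classical systems \cite{JP,GPSZ}.

Prants and Uleysky \cite{PU} studied a hybrid system, a classically moving
two-level atom coupled to a quantized cavity mode. They found numerically that
the atom walks chaotically and that $f$ is exponentially sensitive to the
detuning, at a rate they identified with $\lambda$ (see also \cite{PUA}). For
a classical standing wave, Argonov and Prants \cite{AP} built a stochastic map
by replacing large phases with random numbers, and Prants \cite{P12} related
its step to Landau-Zener transitions at the nodes. We know of no earlier proof
of the instability for a prescribed state of the quantized field, and of no
formula for its rate.

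In this letter we supply both, in the limit of small recoil frequency at a
fixed Landau-Zener parameter, and we prove that the phases do become random.
The main step is to show that the derivative of the infinite-dimensional
node-to-node map is asymptotically of rank one. The picture of transitions
separated by phase accumulation is that of Landau-Zener-St\"uckelberg
interferometry \cite{SAN}. The idea of iterating expanding curves while
discarding critical strips comes from the theory of the standard map
\cite{Chirikov,Duarte,Bl,BDZ}.

In the normalization of Ref.~\cite{PU}, the Hamilton-Schr\"odinger equations
read
\begin{equation}
\dot x=\kappa p,\qquad \dot p=-\aver{G}\sin x,\qquad
i\dot\psi=-\Bigl(G\cos x+\frac{\delta}{2}\sigma_z\Bigr)\psi,\qquad
G=\hat a^\dag\sigma_-+\hat a\sigma_+ .
\label{sys}
\end{equation}
Here $\kappa$ is the recoil frequency, $\delta$ is the detuning, and the dot
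is $d/d\tau$. The full state $\Psi$ is $\psi$ plus a component along
$\ket{1,0}$, which only acquires the phase $e^{-i\delta\tau/2}$. The vector
$\psi$ is a sum of components $\psi_n$ in the sectors spanned by $\ket{2,n}$
and $\ket{1,n+1}$. In sector $n$ we have $G=g_n\sigma_x$ with
$g_n=\sqrt{n+1}$. We write $\aver{G}=\aver{\psi,G\psi}$, and $\bs_n$ is the
unit Bloch vector of $\psi_n$. The integrals of motion are
\begin{equation}
R_n=\|\psi_n\|^2,\qquad
W=\frac{\kappa p^2}{2}-\aver{G}\cos x-\frac{\delta}{2}\aver{\sigma_z}.
\label{energy}
\end{equation}

Fix an initial state, with $\aver G=U_0$ and $\aver{\sigma_z}=Z_0$, such that
\begin{equation}
Z_0\ne0,\qquad \sum_nR_ne^{c\sqrt n}<\infty\quad\text{for some }c>0.
\label{hyp}
\end{equation}
An excited atom in any Fock, coherent or squeezed field qualifies. Fix also a
number $d\neq0$, and take
\begin{equation}
\delta=d\,\kappa^{1/4},\qquad x(0)=0,\qquad P_0\equiv\sqrt\kappa\,p(0)\in I.
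\end{equation}
Here $I$ is a compact interval of positive numbers on which
$W_0\equiv P_0^2/2-U_0>0$, so that the atom reaches a node. The simulations of
Ref.~\cite{PU} have $d\approx2.2$ and $P_0\approx0.79$.

For a given path $x(\tau)$ each sector evolves unitarily. On finite time
intervals the $j$th derivative of $\aver G$ with respect to the path is
bounded by a multiple of $\sum g_n^{j+1}R_n$. The usual contraction argument
therefore gives global solutions that depend smoothly on $P_0$ and $\delta$.

Let $\tau_k$ be the time of the $k$th node crossing. Let $D(\tau)$ be the
linearized flow, with the Hilbert norm on variations of $\psi$. If $\Psi_1$
and $\Psi_2$ evolve with detunings that differ by $\Delta\delta$, then
$1-f=\chi\,\Delta\delta^2+o(\Delta\delta^2)$. The fidelity susceptibility
$\chi$, the Lyapunov exponent and the crossing rate are
\begin{equation}
\chi=\|\partial_\delta\Psi\|^2-|\aver{\Psi,\partial_\delta\Psi}|^2,\qquad
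\lambda=\limsup_{\tau\to\infty}\frac{\ln\|D(\tau)\|}{\tau},\qquad
\nu=\limsup_{k\to\infty}\frac{k}{\tau_k}.
\end{equation}

\stm{Theorem 1} \emph{For every $\beta>0$ there are $C,\kappa_0>0$ with the
following property. For each $\kappa<\kappa_0$ there are compact sets
$I\supset\cE_1\supset\cE_2\supset\cdots$, with intersection $\cE_\infty$,
whose Lebesgue measure and Hausdorff dimension satisfy}
\begin{equation}
|\cE_k|\geqslant e^{-\beta k}|I|,\qquad
\dim\cE_\infty\geqslant1-\frac{\beta}{\ln(1/\kappa)}.
\label{size}
\end{equation}

(a) \emph{If $k\geqslant2$ and $P_0\in\cE_k$, then
$k/C\leqslant\sqrt\kappa\,\tau_k\leqslant Ck$ and}
\begin{equation}
(C\kappa)^{-k}\leqslant\chi(\tau_k)\leqslant(C/\kappa)^{k}.
\label{law}
\end{equation}
\emph{Moreover, some error with $|\Delta\delta|\leqslant(C\kappa)^{k/2}$ gives
$f(\tau_k)\leqslant1-1/C$.}

(b) \emph{If $P_0\in\cE_\infty$, then $\chi(\tau_k)/\|D(\tau_k)\|^2$ stays
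between two positive numbers for all $k\geqslant2$, and}
\begin{equation}
\limsup_{k\to\infty}\frac{\ln\chi(\tau_k)}{\tau_k}=2\lambda>0,\qquad
\Bigl|\lambda-\frac\nu2\ln\frac1\kappa\Bigr|\leqslant C\nu .
\label{rate}
\end{equation}

We begin with the motion between two consecutive node crossings, which we call
a passage. Put $\eps=\sqrt\kappa$, $h=\sqrt\eps$, $t=\eps\tau$ and $P=\eps p$,
and let a prime denote $d/dt$. Then
\begin{equation}
x'=P,\qquad P'=-\aver G\sin x,\qquad
i\eps\psi'=-\bigl(G\cos x+\tfrac12dh\,\sigma_z\bigr)\psi .
\label{slow}
\end{equation}
The symmetries $(x,P)\to(-x,-P)$ and $(x,\psi)\to(x\pm\pi,\sigma_z\psi)$ let
us start each passage at $t=0$ and $x=-\pi/2$, with
$P=(2W+\delta\aver{\sigma_z})^{1/2}$. Let $\psi^k$ be the state at the $k$th
crossing in this frame. If the following passage lasts a time $T$, then
$\psi^{k+1}=\sigma_z\psi(T)$. All these states lie in the compact set
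$\cK=\{\psi:\|\psi_n\|^2=R_n\text{ for all }n\}$.

Near a node, in the variable $s=t/h$, the limit equation is
\[
i\frac{d\psi}{ds}=-\bigl(\sqrt{2W}\,sG+\tfrac12d\,\sigma_z\bigr)\psi .
\]
Let $V_0(s)$ be its propagator, with $V_0(0)=1$. In each sector define
\begin{equation}
\Gamma^\pm=\pm\lim_{s\to\pm\infty}V_0(s)^\dag GV_0(s)
=g_n\,\be_n^\pm\cdot\boldsymbol\sigma .
\end{equation}
The limits exist and are continuous in $W$ and $d$, as the proof of Lemma~1
also shows. By the Landau-Zener formula \cite{Zener,SAN}, the eigenvalue of
$G$ survives the crossing with probability
$\exp[-\pi d^2/(4g_n\sqrt{2W})]$. Hence the angle $\vartheta_n$ between the
unit vectors $\be_n^\pm$ obeys
\begin{equation}
\cos\vartheta_n=1-2\exp\Bigl(-\frac{\pi d^2}{4g_n\sqrt{2W}}\Bigr),
\qquad 0<\vartheta_n<\pi .
\label{LZ}
\end{equation}
Two functions of the state at a node will control the dynamics:
\begin{equation}
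b=\aver{\Gamma^+}=\sum_ng_nR_n\,\be_n^+\cdot\bs_n,\qquad
Q=i\aver{[\Gamma^+,\Gamma^-]}
=-2\sum_ng_n^2R_n(\be_n^+\times\be_n^-)\cdot\bs_n .
\label{bQ}
\end{equation}

Consider the pendulum $\bar x''=-b\sin\bar x$ with $\bar x(0)=-\pi/2$ and
$\bar x'(0)=\sqrt{2W}$. It is transmitted to the next node if $b>-W$ and
reflected if $b<-W$. Its passage time and its pulse area
$\int\cos\bar x\,dt$ are
\begin{equation}
\bar T=\int\frac{dx}{\sqrt{2(W+b\cos x)}},\qquad
A=\int\frac{\cos x\,dx}{\sqrt{2(W+b\cos x)}},
\end{equation}
integrated over the part of $(-\pi/2,\pi/2)$ where the radicand is positive.
For $b>-W$ it is clear that $\partial_bA<0$. For $b<-W$ put $\gamma=W/|b|$ and
$\cos x=\gamma z$, which gives
\[
A=\sqrt{2/W}\,\gamma^2\int_0^1\frac{z\,dz}{\sqrt{(1-\gamma^2z^2)(1-z)}} ,
\]
so that $\partial_bA>0$. For bounded $b$ the same formulas and substitution
yield
\begin{equation}
C^{-1}\leqslant|\partial_bA|\leqslant C|b+W|^{-3/2},\qquad
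\bar T\leqslant C|b+W|^{-1/2}.
\label{twist}
\end{equation}
For the initial flight, from $x=0$ to the first node, the pulse area is
\[
A_0=\int_0^{\pi/2}\frac{\cos x\,dx}{\sqrt{P_0^2-2b(1-\cos x)}} ,
\]
evaluated at $b=U_0$. It satisfies $\partial_{P_0}A_0<0<\partial_bA_0$.

In Lemmas 1--3 a number $\eta>0$ is fixed and $\eps\to0$. All estimates are
uniform over $\psi\in\cK$ with $|b+W|\geqslant\eta$, and over $W$ and $|d|$ in
compact subsets of $(0,\infty)$.

\stm{Lemma 1} \emph{During a passage $x=\bar x+o(1)$ and $T=\bar T+o(1)$. In
every populated sector}
\begin{equation}
\be_n^-\cdot\bs_n^{k+1}=\be_n^+\cdot\bs_n^{k}+o(1).
\label{action}
\end{equation}
\emph{The same holds for the initial flight, with $G$ in place of $\Gamma^+$
and the pendulum started at $(0,P_0)$.}

\prf{Proof} Since $|\aver G|\leqslant\sum g_nR_n$, both $x'$ and $x''$ are
bounded. By (\ref{energy}) there is $c_1\in(0,1)$ such that $P^2\geqslant W$
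wherever $0\leqslant\cos x\leqslant c_1$. This zone is therefore crossed
monotonically, and only at the two ends of a passage. Let $t_*$ be the first
time at which $\cos x\geqslant c_1$, and put $m(t)=h+\cos x(t)$. For bounded
times within the passage,
\[
\Bigl|\int_{t_*}^tm^{-j}ds\Bigr|\leqslant Cm(t)^{1-j}\quad(j>1),\qquad
\Bigl|\int_{t_*}^tm^{-1}ds\Bigr|\leqslant C(1+|\ln m(t)|).
\]

We work in one sector and drop its index. Constants in operator estimates may
grow polynomially in $g$. By (\ref{hyp}), this is harmless once the operators
act on a vector of $\cK$. Write $g\cos x=E\cos\alpha$ and
$\delta/2=E\sin\alpha$, with $E>0$. Then $E\geqslant m/C$, $E'=O(1)$, and
\[
\sin\alpha=O(h/m),\qquad \alpha'=O(h/m^2),\qquad\alpha''=O(h/m^3).
\]
Let $V(t)$ be the propagator of (\ref{slow}) along the actual path, and put
$G(t)=V^\dag GV$ and $\sigma_z(t)=V^\dag\sigma_zV$. Let $N$, $X$ and $Y$ be
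the Heisenberg operators of $\sigma_x\cos\alpha+\sigma_z\sin\alpha$,
$\sigma_z\cos\alpha-\sigma_x\sin\alpha$ and $\sigma_y$, respectively. They
have norm one and satisfy
\begin{equation}
\begin{gathered}
N'=\alpha'X,\qquad X'=-\alpha'N-\frac{2E}{\eps}Y,\qquad Y'=\frac{2E}{\eps}X,\\
G(t)=g(N\cos\alpha-X\sin\alpha),\qquad \sigma_z(t)=N\sin\alpha+X\cos\alpha .
\end{gathered}
\label{NXY}
\end{equation}
Consequently, for a scalar function $\phi(t)$,
\begin{equation}
\int\phi X\,dt=\frac{\eps\phi}{2E}\,Y-\int\Bigl(\frac{\eps\phi}{2E}\Bigr)'Y\,dt .
\label{parts}
\end{equation}
Taking $\phi=\alpha'$ gives $N=N_*+O(h^3/m^3)$, where $N_*=N(t_*)$. Put
$G_*=gN_*$. Taking $\phi=\sin\alpha$ and $\phi=\cos\alpha$ then gives
\begin{gather}
G(t)=G_*\cos\alpha+K'(t),\qquad K=O(h^3/m^2),\qquad K'=O(h/m),
\label{K}\\
\int_0^t\sigma_z(s)\,ds=O(h|\ln h|),
\label{sz}
\end{gather}
where $K(t_*)=0$. In particular $G(t)=G_*+O(h/m)$.

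For fixed $s>0$ we have $V(hs)\to V_0(s)$, while $G(hs)=G_*+O(1/s)$. Hence
$V_0(s)^\dag GV_0(s)$ converges uniformly as $s\to\infty$, and
\begin{equation}
G_*=\Gamma^++o(1).
\label{in}
\end{equation}
It follows that $\aver{G(t)}=b+o(1)+O(h/m)$, and the error tends to zero in
$L^1$. Thus $(x,P)$ converges to the pendulum solution. The latter reaches a
node transversally at the bounded time $\bar T$, so $T=\bar T+o(1)$. The
argument that gave (\ref{in}), applied at $t=T+hs$ with $s<0$, now gives
\begin{equation}
\sigma_zV(T)G_*V(T)^\dag\sigma_z=\Gamma^-+o(1).
\label{out}
\end{equation}
By dominated convergence, (\ref{in}) and (\ref{out}) hold in the Hilbert norm
when applied to vectors of $\cK$. Together they imply (\ref{action}). For the
initial flight $t_*=0$ and $G_*=G+O(h)$, and the rest is unchanged.\eop

We turn to the derivative of the map
$\Phi:(\psi^k,W,\delta)\mapsto(\psi^{k+1},W,\delta)$. For a tangent vector
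$v=(w,\Delta W,\Delta\delta)$ at the $k$th node, define
\[
\|v\|=\|w\|+\eps^{-3/4}(|\Delta W|+|\Delta\delta|),\qquad
\ell_k(v)=2\re\aver{\Gamma^+\psi^k,w},\qquad u_k=(i\Gamma^-\psi^k,0,0).
\]
Then $\ell_k(u_k)=Q(\psi^k)$, and $\|u_k\|^2=\sum g_n^2R_n$ is a constant.

\stm{Lemma 2} \emph{The passage time varies by $\Delta T=O(\|v\|)$, and}
\begin{equation}
\eps\,d\Phi\,v=\partial_bA\;\ell_k(v)\,u_{k+1}+o(1)\|v\| .
\label{rank}
\end{equation}
\emph{The duration of the initial flight has bounded derivatives in $P_0$ and
$\delta$, and}
\begin{equation}
\eps\,\partial_{P_0}\psi^1=\partial_{P_0}A_0\;i\Gamma^-\psi^1+o(1),\qquad
\eps\,\partial_{\delta}\psi^1=\tfrac12Z_0\,\partial_bA_0\;i\Gamma^-\psi^1+o(1).
\label{seed}
\end{equation}

\prf{Proof} Let $\psi$ be the state at $t=0$, and put $y=\sin x$. Write the
variations at fixed time as $\Delta x=\xi(t)$ and $\Delta\psi=V(t)w(t)$, with
$\xi(0)=0$. They obey
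\begin{equation}
\xi''=-\aver{G(t)}\,\xi\cos x-2y\re\aver{G(t)\psi,w},\qquad
w'=-\frac{i}{\eps}\,y\xi\,G(t)\psi+\frac{i\Delta\delta}{2\eps}\,\sigma_z(t)\psi .
\end{equation}
Set $\varphi=G_*\psi$ and $\rho=K\psi$. By (\ref{K}),
\begin{equation}
w=w^0-\frac i\eps(M\varphi+J),\qquad
M=\int_0^ty\xi\cos\alpha\,ds,\qquad J=\int_0^ty\xi\rho'\,ds,
\label{w}
\end{equation}
where $w^0(t)=w(0)+(i\Delta\delta/2\eps)\int_0^t\sigma_z(s)\psi\,ds$. The
operators $M$ and $\cos\alpha$ are real scalars in each sector. Hence
$\aver{\varphi\cos\alpha,M\varphi}$ is real, and the largest term drops out of
the force. With $F=2\re\aver{G(t)\psi,w^0}$ we obtain
\begin{equation}
\begin{gathered}
\xi'(t)=\xi'(0)-\int_0^t\bigl(\aver{G(s)}\,\xi\cos x+yF\bigr)ds+\cR(t),\\
\cR(t)=-\frac2\eps\im\int_0^ty\bigl(\aver{\rho',M\varphi}+\aver{G(s)\psi,J}\bigr)ds .
\end{gathered}
\label{xi}
\end{equation}

We first bound $\xi$. Let $\Xi(t)=\int_0^t|\xi'|\,ds$ and $\omega=h/m^2$. Then
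$\|\rho\|\leqslant C\eps\omega$ and $\int_0^T\omega\,dt\leqslant C$. Also
$\|M\|\leqslant t\,\Xi$, $\|(yM)'\|\leqslant C\Xi$ and
$|(y\xi)'|\leqslant C(|\xi'|+\Xi)$. Integrating $\rho'$ by parts, both in $J$
and in the first term of $\cR$, gives
\begin{equation}
|\cR(t)|\leqslant C\Bigl[t\,\omega(t)\,\Xi(t)+\int_0^t\omega\,\Xi\,ds
+\int_0^t(t-s)\,\omega\,|\xi'|\,ds\Bigr].
\label{R}
\end{equation}
Put $B(t)=|\xi'(0)|+\int_0^t|F|\,ds$. On $[0,T/2]$ we have
$s\,\omega(s)\leqslant C$, so
\[
|\xi'(t)|\leqslant B(t)+C\int_0^t(1+\omega)\max_{[0,s]}|\xi'|\,ds .
\]
Gronwall's inequality gives $|\xi'|\leqslant CB$ there. On $[T/2,T]$ we have
$(T-s)\,\omega(s)\leqslant C$, so $\Xi'\leqslant CB+C(1+\omega)\Xi$. A second
use of Gronwall's inequality gives
\begin{equation}
\Xi(T)\leqslant C\int_0^TB\,dt,\qquad
|\xi'|\leqslant CB+C(1+\omega)\,\Xi(T).
\label{apriori}
\end{equation}

Now take a full passage with $\|v\|\leqslant1$. Energy conservation gives
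$\xi'(0)=O(h)$, and (\ref{sz}) gives $w^0=w(0)+o(1)$. Hence
$F=\ell_k(v)+o(1)+O(h/m)$, and $B$ and $\xi$ are bounded. On $[0,T/2]$,
Eqs.~(\ref{xi}) and (\ref{R}) then give $|\xi'(t)|\leqslant C(h+t)$. Inserting
this bound and (\ref{apriori}) into (\ref{R}) shows that $\cR\to0$ uniformly
on $[0,T-t_1]$, for each fixed $t_1>0$. In the limit, (\ref{xi}) is the
variational equation of the pendulum with respect to $b$. Thus
$\xi=\ell_k(v)\,\partial_b\bar x+o(1)$ on $[0,T-t_1]$. Since $\xi$ is bounded
up to $T$, and $\cos\bar x$ vanishes at $\bar T$,
\[
M(T)\varphi=\ell_k(v)\Bigl(\int_0^{\bar T}\sin\bar x\;\partial_b\bar x\,dt\Bigr)\varphi+o(1)
=-\partial_bA\;\ell_k(v)\,\varphi+o(1).
\]
Integration by parts and (\ref{apriori}) also give
\[
\|J(T)\|\leqslant C\eps\Bigl[\omega(T)+\int_0^T\omega\,(1+B+\omega)\,dt\Bigr]=O(h).
\]
Finally $\Delta T=-\xi(T)/P(T)=O(1)$. At a node $\psi'=O(1/h)$, so this shift
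changes the final state by only $o(1/\eps)$. Equations (\ref{w}) and
(\ref{out}) now give (\ref{rank}).

On the initial flight $\omega=O(h)$ on $[0,T-t_1]$, so $\cR\to0$ there even if
$\xi'(0)$ is not small. For the derivative in $P_0$ we have $\xi'(0)=1$ and
$F=0$, and the same argument gives the first formula in (\ref{seed}).

For the derivative in $\delta$ we have $\xi'(0)=0$, $w(0)=0$ and
$\Delta\delta=1$. By (\ref{NXY}) and (\ref{parts}),
\begin{equation}
w^0=\frac{i}{2\eps}\Bigl(\int_0^t\sin\alpha\,ds\Bigr)N_*\psi
+\frac i4\Bigl[\frac{\cos\alpha}{E}\,Y\Bigr]_0^t\psi
-\frac i4\int_0^t\Bigl(\frac{\cos\alpha}E\Bigr)'Y\psi\,ds+O(h^2/m^3).
\label{w0}
\end{equation}
By the cancellation used above, the first term enters $F$ only through its
product with $\rho'$. Hence $F=O(m^{-3/2})$ and $B=O(m^{-1/2})$, which
preserves the bounds on $\Xi(T)$ and $J(T)$.

Next consider $\int_0^tyF\,ds$ for $t\leqslant T-t_1$. The first term of
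(\ref{w0}) contributes $o(1)$, as integration of $\rho'$ by parts shows. The
other terms are bounded, and in their contribution we may use
$G(t)\psi=G\psi+O(h)$. The equation for $X'$ in (\ref{NXY}) gives
$\int\phi Y\,ds=O(\eps)$ whenever $\phi$ and $\phi'$ are bounded. So only the
boundary value at $s=0$ survives, and in sector $n$ it equals
$-(i/4g_n)\sigma_y\psi_n+o(1)$. Since $\sigma_x\sigma_y=i\sigma_z$, we find
\[
\int_0^tyF\,ds=\tfrac12Z_0\int_0^ty\,ds+o(1).
\]
Thus $Z_0/2$ takes the place of $\ell_k(v)$. As $\eps w^0(T)=o(1)$ by
(\ref{sz}), the second formula in (\ref{seed}) follows.\eop

Equation (\ref{rank}) describes a feedback loop. A change of $b$ changes the
large Rabi phase $A/\eps$, and the next node converts this phase into a new
change of $b$. The gain of the loop is $\Lambda/\eps$, where
\begin{equation}
\Lambda=Q\,\partial_bA .
\end{equation}
Since $Z_0\neq0$, we can choose a sector $n_0$ whose initial inversion is
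nonzero. Put $r^\pm=|\be_{n_0}^\pm\times\bs_{n_0}|$. We call a state
\emph{good} if
\begin{equation}
|b+W|\geqslant\eta,\qquad|Q|\geqslant\eta,\qquad r^+\geqslant\eta',
\label{good}
\end{equation}
with $\eta$ and $\eta'$ to be chosen in Lemma~4. On good states $|\Lambda|$ is
bounded above and away from zero.

\stm{Lemma 3} \emph{Let $\psi^1,\dots,\psi^{k-1}$ be good, and let $v_j$ be
the derivative of $(\psi^j,W,\delta)$ with respect to either $P_0$ or
$\delta$. There are real numbers $a_1,\dots,a_k$, continuous in these
parameters, such that $C^{-1}\leqslant\eps|a_1|\leqslant C$ and, uniformly in
$j$ and $k$,}
\begin{equation}
v_j=a_j\,[u_j+o(1)],\qquad a_{j+1}=\eps^{-1}a_j\,[\Lambda(\psi^j)+o(1)].
\label{product}
\end{equation}
\emph{The norm of $d\Phi^{k-1}$ at the first node equals $|a_k/a_1|$ up to a
factor between $C^{-1}$ and $C$.}

\prf{Proof} Equation (\ref{seed}) gives the case $j=1$ and defines $a_1$. Put
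$a_{j+1}=\eps^{-1}\partial_bA\,\ell_j(v_j)$. Suppose that
$\|v_j/a_j-u_j\|\leqslant2\theta$, where $\theta$ is a small constant
depending on $\eta$. Then $|\ell_j(v_j)|\geqslant\eta|a_j|/2$, so (\ref{rank})
gives $v_{j+1}/a_{j+1}=u_{j+1}+o(1)$, with an error independent of $j$.
Induction proves (\ref{product}).

The same induction applies to every initial vector $v_1/a_1+zv$ with
$\|v\|\leqslant\theta$ and $-1\leqslant z\leqslant1$. For $k\geqslant2$ its
$k$th coefficient is an affine function of $z$ that never vanishes and equals
$a_k/a_1$ at $z=0$. Its modulus is therefore at most $2|a_k/a_1|$. Hence
$\|d\Phi^{k-1}v\|\leqslant C|a_k/a_1|$. The vector $v_1$ gives the lower
bound.\eop

By (\ref{product}), a change of $P_0$ moves $\psi^k$ along an orbit of the
group $e^{i\Theta\Gamma^-}$. This group rotates each $\bs_n$ about $\be_n^-$
with frequency $2g_n$. We show next that most of such an orbit is good.

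\stm{Lemma 4} \emph{Given $\beta>0$, for every sufficiently small $\eta'$
there is $\eta>0$ with the following property. If $\psi\in\cK$ has
$r^-\geqslant\eta'/2$, then $e^{i\Theta\Gamma^-}\psi$ satisfies (\ref{good})
with doubled right-hand sides for all $\Theta\in[0,1]$ outside a set of
measure at most $\beta$.}

\prf{Proof} Consider a family of real-analytic functions that is compact in
$C[0,1]$ and does not contain the zero function. The measure of
$\{|\phi|\leqslant z\}$ tends to zero with $z$, uniformly over the family.
Otherwise some limit function would vanish on a set of positive measure.

Apply this first to $(r^+)^2$ along the orbits of all $\psi\in\cK$, for all
$W$ in its compact range. This function is not identically zero, because
$\be_{n_0}^\pm$ are not parallel by (\ref{LZ}). So for small $\eta'$ the third
condition fails on a set of measure at most $\beta/3$.

Then apply it to $b+W$ and to $Q=db/d\Theta$, over the compact set
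$r^-\geqslant\eta'/2$. The function $b(\Theta)$ is a trigonometric series with
the distinct frequencies $2g_n$, and it is analytic by (\ref{hyp}). Its
amplitude at frequency $2g_{n_0}$ is
$g_{n_0}R_{n_0}r^-\sin\vartheta_{n_0}>0$, so it is not constant. This provides
$\eta$.\eop

\prf{Proof of Theorem 1} We may assume that $\beta$ is small. Take $\eta'$ and
$\eta$ from Lemma~4, with $\eta'$ smaller than the modulus of the $z$
component of $\bs_{n_0}(0)$. Then choose a large integer $L$, and finally a
small $\eps$. The constants in $O(\beta)$ below are absolute.

We construct nested intervals, starting with $I$ at level $0$. Let $I_{k-1}$
be an interval of level $k-1$, on which $\psi^1,\dots,\psi^{k-1}$ are good. By
Lemma~1, $r^-(\psi^k)\geqslant\eta'/2$ on it. Use the coordinate
$\Theta_k=\int a_k\,dP_0$, where $a_k$ refers to the derivative in $P_0$.
Lemma~3 gives
\[
d\psi^k/d\Theta_k=i\Gamma^-\psi^k+o(1),\qquad dW/d\Theta_k=o(1).
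\]
Cut $I_{k-1}$ into blocks of $\Theta_k$-length $L$ and drop the incomplete
block. The dropped fraction is $o(1)$, since the total length is of order
$1/\eps$. By Duhamel's formula, on each block $\psi^k$ stays within $o(1)$ of
an orbit of $e^{i\Theta\Gamma^-}$.

Cut each block into closed pieces of length $1/L$, and keep those on which
$\psi^k$ is good throughout. These are the intervals of level $k$, and $\cE_k$
is their union. For large $L$, a piece is kept as soon as the comparison orbit
satisfies the doubled inequalities at one of its points. By Lemma~4, at least
a fraction $1-\beta$ of each block is kept.

We also take $L$ so large that $\ln|\Lambda(\psi^k)|$ varies by less than
$\beta$ on each kept piece $I_k$. By (\ref{product}), the number of intervals
of level $k+1$ in $I_k$ is then $e^{O(\beta)}|a_{k+1}/a_k|$, where the ratio
may be evaluated at any point of $I_k$. Define a probability measure $\mu$ on
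$\cE_\infty$ as follows. Intervals of level $1$ receive masses proportional to
their lengths, and at each later level the mass of an interval is shared
equally among its subintervals. We have $|I_k|=1/(L|a_k|)$ at some point of
$I_k$, and $a_1$ varies by a factor $1+o(1)$ on a block. Therefore
\begin{equation}
\mu(I_k)=e^{O(k\beta)}\,|I_k|/|I| .
\label{mass}
\end{equation}
Summing over level $k$ gives $|\cE_k|\geqslant e^{-O(k\beta)}|I|$.

For small $z>0$ consider the maximal intervals of the construction that have
mass at most $z$. Each subdivision produces between $\eps^{-1/2}$ and $C/\eps$
subintervals. So these intervals have mass at least $\eps z/C$, and their
level is at most $C+2\ln(1/z)/\ln(1/\eps)$. By (\ref{mass}) their lengths are
at least $c_\eps z^{1+\beta'}$, where $\beta'=O(\beta)/\ln(1/\eps)$. An
arbitrary interval of length $z$ meets at most $C_\eps z^{-\beta'}$ of them,
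so its mass is at most $C_\eps z^{1-\beta'}$. By the mass distribution
principle, every set of positive $\mu$-measure has dimension at least
$1-\beta'$. Dividing $\beta$ by an absolute constant gives (\ref{size}).

Let $P_0\in\cE_k$. The bounds on $\tau_k$ follow from Lemma~1. From now on
$a_j$ refers to the derivative in $\delta$. By Lemma~2, the derivative of the
crossing time $\eps\tau_k$ is $O(1+\sum_{j<k}|a_j|)=O(\eps|a_k|)$. Since
$\psi'=O(1/h)$ at a node, the derivative of the state at fixed time differs
from its derivative at the crossing by $O(h|a_k|)$. The component along
$\ket{1,0}$ contributes $O(k/\eps)$, which is $o(|a_k|)$ for $k\geqslant2$.
Hence
\begin{equation}
\chi(\tau_k)=a_k^2\,[\operatorname{Var}\Gamma^-+o(1)],
\label{chi}
\end{equation}
where the variance is taken at the $k$th node and $\Gamma^\pm\ket{1,0}=0$. The
uncertainty relation
$4\operatorname{Var}\Gamma^+\operatorname{Var}\Gamma^-\geqslant Q^2\geqslant\eta^2$
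bounds the variance from below. Now (\ref{law}) follows from (\ref{product}).

To get a finite loss of fidelity, increase $\delta$ until
$|\int a_k\,d\delta|$ reaches a small constant $\theta$. By (\ref{product})
the earlier states move by $O(\eps)$, so Lemma~3 continues to apply with
halved thresholds. The change needed is therefore at most $(C\eps)^k$. The
time $\eps\tau_k$ moves by $O(\eps)$, which affects the state by $o(1)$, and
the phase of $\ket{1,0}$ moves by $o(1)$. Thus
\[
f(\tau_k)=1-\theta^2\operatorname{Var}\Gamma^-+O(\theta^3)+o(1),
\]
which completes (a).

The same estimate of time shifts shows that, at fixed $\kappa$, the norms
$\|D(\tau_k)\|$ and $\|d\Phi^{k-1}\|$ are comparable uniformly in $k$. By
Lemma~3 and (\ref{chi}), both are comparable with $\chi(\tau_k)^{1/2}$. Within
a passage $\|D\|$ grows by at most a factor independent of $k$. Together with
(\ref{law}), this proves (b).\eop

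The construction also shows how the atom walks. Let $S$ be a finite set of
populated sectors whose $g_n$ are linearly independent over the rationals.
This holds when the numbers $n+1$ have distinct square-free parts. Define a
Markov chain by the following rule. Given the vectors $\bs_n^k$, $n\in S$, the
vectors $\bs_n^{k+1}$ are independent and uniformly distributed on the circles
\begin{equation}
\be_n^-\cdot\bs_n^{k+1}=\be_n^+\cdot\bs_n^k .
\label{chain}
\end{equation}
In the first step the right-hand side is the $x$ component of $\bs_n(0)$. Let
$\mathbb E$ denote the average over independent vectors $\bs_n$ that are
uniform on the sphere, at $W=W_0$. Put
\[
W_S=\sum_{n\in S}g_nR_n-\sum_{n\notin S}g_nR_n .
\]

\stm{Theorem 2} (a) \emph{Let $P_0$ be uniformly distributed on $I$. For each
$k$, the joint law of $P_0$ and $\bs_n^1,\dots,\bs_n^k$, $n\in S$, converges
as $\kappa\to0$ to that of the chain (\ref{chain}) with $W=W_0$.}

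(b) \emph{Let $W_0<W_S$ on $I$. There is an integer $q$ such that the
following holds for small $\beta$ and $\kappa<\kappa_0(\beta)$. Every infinite
sequence of reflections and transmissions is realized in the passages
$q,2q,3q,\dots$ by some $P_0\in\cE_\infty$. The momenta in $\cE_\infty$ for
which both events occur with positive lower frequency obey the dimension bound
in (\ref{size}).}

(c) \emph{Let $S$ contain all populated sectors, as is possible for every Fock
field. Then, in probability with respect to $P_0$, as first $\kappa\to0$ and
then $k\to\infty$,}
\begin{equation}
\frac{\ln\chi(\tau_k)}{k}-\ln\frac1\kappa\;\to\;2\,\mathbb E\ln|Q\,\partial_bA|,
\qquad \frac{\sqrt\kappa\,\tau_k}{k}\;\to\;\mathbb E\,\bar T .
\label{explicit}
\end{equation}

\prf{Proof} (a) By the Kronecker-Weyl theorem, the angles $2g_n\Theta$,
$n\in S$, equidistribute on the torus, uniformly in their starting point. We
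may enlarge $L$ in the preceding proof. Then the average over any block of a
function of these angles is within $\beta$ of its torus average, provided its
modulus and Lipschitz constant are at most one. The circles traced on a block
are fixed by (\ref{action}). The state $\psi^{k-1}$ varies by $O(1/L)$ on
$I_{k-1}$, and a fraction $O(\beta)$ of the pieces is dropped.

Hence, under $\mu$ conditioned on any $I_{k-1}$, the law of
$(\bs_n^k)_{n\in S}$ agrees with the rule (\ref{chain}) up to $O(\beta)$ on
such test functions. For $k=1$ we condition on a block instead. The transition
kernel is weakly continuous on a compact space, so this statement can be
iterated any fixed number of times. The error tends to zero with $\beta$,
uniformly in the starting interval and its level. By (\ref{mass}), $\mu$ and
normalized Lebesgue measure differ by $O(k\beta)$ on the intervals of level
$k$. Since $\beta$ is arbitrary, (a) follows.

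(b) Put $\zeta^k=\be_n^+\cdot\bs_n^k$. As for any isotropic walk on a sphere
\cite{RU}, the addition theorem shows that one step multiplies the mean of the
Legendre polynomial $\mathcal P_l(\zeta^k)$ by
$\mathcal P_l(\cos\vartheta_n)$. For $l\geqslant1$ these factors are less than
one in modulus, and they are $O(l^{-1/2})$. So after five or more steps the
Legendre series for the density of $\zeta^k$ converges uniformly, and its sum
tends to $1/2$ exponentially fast. The chain therefore converges in total
variation to the uniform law on the product of spheres, uniformly in its
starting point and in $W$.

By (\ref{bQ}) and $0<W_0<W_S$, the atom is reflected whenever all $\bs_n$,
$n\in S$, are close to $-\be_n^+$, whatever the other sectors do. It is
transmitted whenever they are all close to $\be_n^+$. For a suitable $q$, the
chain reaches each of these open sets in $q$ steps with probability bounded
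below. By the proof of (a), for small $\beta$ the same is true of $\mu$
conditioned on any interval of the construction. Nested intervals then realize
every prescribed sequence. The strong law for bounded martingale differences
gives positive lower frequencies $\mu$-almost surely, and sets of full
$\mu$-measure obey the dimension bound.

(c) For fixed $k$, Lemma~1 and Eqs.~(\ref{product}) and (\ref{chi}) give, in
probability,
\[
\ln[\kappa^k\chi(\tau_k)]=2\sum_{j<k}\ln|\Lambda(\psi^j)|+2\ln|\eps a_1|
+\ln\operatorname{Var}\Gamma^-+o(1),\qquad
\eps(\tau_k-\tau_1)=\sum_{j<k}\bar T(\psi^j)+o(1).
\]
The functions involved are continuous on good states, which carry all but
$O(k\beta)$ of the probability. By (a) we may therefore replace the true
states by the chain. Under the uniform law $b$ and $Q$ have bounded densities,
since each is a sum of independent uniform variables. Hence $\ln|\Lambda|$ and
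$\bar T$ are integrable by (\ref{twist}). The terms outside the sums are
bounded in probability as $k\to\infty$. The law of large numbers for uniformly
ergodic Markov chains gives (\ref{explicit}).\eop

As an example, take the excited atom and the coherent field with $\bar n=10$
of Ref.~\cite{PU}. The set $S=\{4,\dots,14\}$ is admissible and has Poisson
weight above $0.9$. The Cauchy-Schwarz inequality gives
$W_S>0.9\sqrt5-\sqrt{1.1}>0.9$, well above the value $W_0\approx0.31$ used
there. With $\kappa=10^{-3}$, $p(0)=25$ and the rough estimate
$\nu\approx\kappa p(0)/\pi$, the leading term in (\ref{rate}) is about $0.03$,
against the reported $\lambda\simeq0.04$. This is only a consistency check,
because our $\kappa_0$ is not explicit.

The classical lattice of Ref.~\cite{AP} is the case $R_0=1$. For small $d$,
Eq.~(\ref{LZ}) gives $\pi-\vartheta_0\approx|\delta|\sqrt{\pi/(\kappa|p|)}$,
with $p$ taken at the node, which is the jump size found there. The limiting
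walk, however, takes place on a sphere, whereas the map of Ref.~\cite{AP} is a
walk on a circle. For $0<W<1$ its stationary reflection probability is
therefore $(1-W)/2$, instead of the value $\pi^{-1}\arccos W$ proposed there.

In summary, the instability observed in Ref.~\cite{PU} is a property of the
untruncated equations and follows a simple law: each node crossing contributes
$\ln(1/\kappa)+O(1)$ to $\ln\chi$. The photon statistics enter only through
the $O(1)$ term and the crossing rate. In linear response the distance
$\sqrt{1-f}$ grows at the Lyapunov rate, and $1-f$ grows at twice that rate.

These results have three limits. First, we have not shown that the momenta
with $\lambda>0$ have positive Lebesgue measure; an analogous statement for
the standard map was announced only recently \cite{OAI,Sl}. Second, the
constants in (\ref{explicit}) are not established for a coherent field, in
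which some of the $g_n$ are rationally dependent. Third, the theorems concern
the hybrid equations (\ref{sys}). If the center of mass is quantized as well,
Duhamel's formula gives $\chi\leqslant\tau^2/4$, so the growth (\ref{law})
relies on treating the atomic motion classically.

\begin{thebibliography}{99}
\bibitem{Peres} A. Peres, Phys. Rev. A \textbf{30}, 1610 (1984).
\bibitem{JP} R.A. Jalabert and H.M. Pastawski, Phys. Rev. Lett. \textbf{86},
2490 (2001).
\bibitem{GPSZ} T. Gorin, T. Prosen, T.H. Seligman, and M. \v{Z}nidari\v{c},
Phys. Rep. \textbf{435}, 33 (2006).
\bibitem{PU} S.V. Prants and M.Yu. Uleysky, \emph{On the quantum
(in)stability in cavity QED}, arXiv preprint (April 2005).
\bibitem{PUA} S.V. Prants, M.Yu. Uleysky, and V.Yu. Argonov, Phys. Rev. A
\textbf{73}, 023807 (2006); arXiv:quant-ph/0511106.
\bibitem{AP} V.Yu. Argonov and S.V. Prants, Phys. Rev. A \textbf{75}, 063428
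(2007); arXiv:quant-ph/0701038.
\bibitem{P12} S.V. Prants, \emph{Nonadiabatic quantum chaos in atom optics},
arXiv:1205.6077.
\bibitem{SAN} S.N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep.
\textbf{492}, 1 (2010).
\bibitem{Chirikov} B.V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{Duarte} P. Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{11}, 359 (1994).
\bibitem{Bl} A. Blumenthal, \emph{Statistical properties for compositions of
standard maps with increasing coefficient}, arXiv:1710.09058.
\bibitem{BDZ} A. Blumenthal, J. De Simoi, and K. Zhang, \emph{Diffusion limit
for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{Zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\bibitem{RU} P.H. Roberts and H.D. Ursell, Phil. Trans. R. Soc. London A
\textbf{252}, 317 (1960).
\bibitem{OAI} OpenAI, \emph{Positive metric entropy for the standard map at
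large parameters}, preprint, github.com/openai/math (September 2026).
\bibitem{Sl} S. Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the
standard map at large parameters}, arXiv:2611.09361.
\end{thebibliography}
\end{document}
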